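\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{orgnot}{Organisation and notation}
\numberwithin{equation}{section}

\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\tud}{\,\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zeta functions of $p$-adic algebras]{Zeta functions of $p$-adic algebras\\ of arbitrary dimension}
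\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the subalgebra zeta function of an arbitrary $d$-dimensional algebra $L$ over a compact discrete valuation ring through Igusa's local zeta functions of $d-1$ explicit polynomials. For Lie algebras of dimension $3$ this is a formula of Klopsch and Voll. In dimension $4$ we obtain a closed formula for all the Lie algebras $\pi^iL$ at once, in terms of two Igusa zeta functions. We prove that no formula of this second kind exists in any dimension greater than $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lri$ be a compact discrete valuation ring, with uniformiser $\pi$ and residue field $\Fq$; the basic example is $\lri=\Zp$. By an \emph{algebra of dimension $d\geq1$} we mean a free $\lri$-module $L$ of rank $d$ with a bilinear product. Its \emph{subalgebra zeta function} is
$$\zeta_L(s)=\sum_{H\leq L}|L:H|^{-s},$$
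summed over the $\lri$-subalgebras $H$ of finite index. If the product is zero, this is $\zeta_{\lri^d}(s)=\prod_{j=0}^{d-1}\zeta_q(s-j)$, where $\zeta_q(s)=(1-q^{-s})^{-1}$. For Lie algebras over $\Zp$ these series govern the subgroup growth of nilpotent groups and of many $p$-adic analytic groups; see \cite{GSS,GK}.

For a finite family $\bfF$ of polynomials in $\lri[x_1,\dots,x_n]$, \emph{Igusa's local zeta function} is
$$Z_{\bfF}(s)=\int_{\lri^n}\|\bfF(\bfx)\|^s\tud\mu,\qquad\|\bfF(\bfx)\|=\max_{f\in\bfF}|f(\bfx)|.$$
Klopsch and Voll \cite[Theorem 1.1]{KV} attached a ternary quadratic form $f$ to each $3$-dimensional $\Zp$-Lie algebra $L$ and proved that, for $q=\pi=p$ and $i\geq0$,
\begin{equation}\label{KV}
\zeta_{\pi^iL}(s)=\zeta_{\lri^3}(s)-Z_f(s-2)\,\zeta_q(s-2)\zeta_q(2s-2)\,\frac{q^{(2-s)(i+1)}}{1-q^{-1}}.
\end{equation}
This formula does two things. It reduces the enumeration of subalgebras to a classical Igusa integral, and it makes the dependence on $i$ explicit.

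In higher dimensions, the known general descriptions of $\zeta_L(s)$ use integrals over regions defined by divisibility conditions \cite{GSS,duSG}, or generalisations of Igusa's integral in several complex variables \cite{Voll}. The relation between $\zeta_L(s)$ and $\zeta_{\pi L}(s)$ was left open in \cite[Section 1, Remark 2]{KV}; see also \cite{Guide}. Explicit results concern particular algebras. In dimension $4$, Rossmann \cite[Section 9]{Rossmann} treated $\mathfrak{gl}_2$ and a number of soluble Lie algebras by computer, for almost all primes. Further examples are in \cite{duSW,SV}, and Lee and Lee \cite{LL} refined the $3$-dimensional theory by cotype.

In this paper we extend the first feature of \eqref{KV} to all algebras of all dimensions. We extend the second to dimension $4$, and show that it extends no further.

Fix a basis of $L$ and let $\bfx=(x_1,\dots,x_k)\in L^k$. Define lists of words by letting $W_1$ consist of $x_1,\dots,x_k$, and obtaining $W_{n+1}$ from $W_n$ by appending all products of two of its members. Let $W(\bfx)$ be the matrix whose rows are the coordinate vectors of the words in $W_d$. Let $\bfF_k$ be the family of its $d\times d$ minors, and put $f_k(\bfx,A)=\det(A\,W(\bfx))$, where $A$ is a generic matrix with $d$ rows. We abbreviate $Z_k(L;s)=Z_{\bfF_k}(s)$. For $0\leq k<n$ set
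$$c_{n,k}(s)=q^{k-s}\zeta_q(s-k)\prod_{0\leq j<n,\ j\neq k}(1-q^{j-k})^{-1}.$$

\begin{theorem}\label{thm:all}
For every $d$-dimensional $\lri$-algebra $L$,
$$\zeta_L(s)=\zeta_{\lri^d}(s)-\sum_{k=1}^{d-1}c_{d,k}(s)\,Z_k(L;s-k).$$
Moreover, $Z_k(L;s)=Z_{f_k}(s)\prod_{j=1}^d(1-q^{-j-s})/(1-q^{-j})$.
\end{theorem}

For a $3$-dimensional Lie algebra only the term $k=2$ is non-zero, and one recovers \eqref{KV}; see Section~\ref{sec:three}. In characteristic $0$, the poles of $Z_f(s)$ have real parts of the form $-\nu/N$, where $(N,\nu)$ are the numerical data of a divisor in an embedded resolution of $f$ (see \cite{Denef,Igusa}). This gives the following.

\begin{corollary}
Suppose that $\lri$ has characteristic $0$. The real part of a pole of $\zeta_L(s)$ lies in $\{0,1,\dots,d-1\}$, or equals $k-\nu/N$ for some $1\leq k<d$ and some numerical data $(N,\nu)$ of an embedded resolution of $f_k$.
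\end{corollary}

When $L$ is compared with $\pi L$, one integral fewer is needed.

\begin{theorem}\label{thm:step}
For every $d$-dimensional $\lri$-algebra $L$,
$$\zeta_{\pi L}(s)-q^{d-1-s}\zeta_L(s)=\zeta_{\lri^{d-1}}(s)-\sum_{k=1}^{d-2}c_{d-1,k}(s)\,Z_k(\pi L;s-k).$$
\end{theorem}

For Lie algebras of dimension $3$ the sum vanishes, and this is du Sautoy's relation \cite[Theorem 2.1]{duS}.

Now let $L$ be a $4$-dimensional Lie algebra with basis $e_1,\dots,e_4$. For $\xi$ in the dual module $L^*$, put $\xi_a=\xi(e_a)$. Let $\bfQ$ consist of the four quadratic forms
$$\xi_a\,\xi([e_b,e_c])+\xi_b\,\xi([e_c,e_a])+\xi_c\,\xi([e_a,e_b]),\qquad a<b<c,$$
and let $\bfG$ consist of the two polynomials
$$\det\bigl(x,y,[x,y],[x,[x,y]]\bigr),\qquad\det\bigl(x,y,[x,y],[y,[x,y]]\bigr)$$
in the coordinates of $(x,y)\in L^2$.

\begin{theorem}\label{thm:four}
For every $4$-dimensional $\lri$-Lie algebra $L$ and all $i\geq0$,
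\begin{align*}
\zeta_{\pi^iL}(s)=\zeta_{\lri^4}(s)&-Z_{\bfQ}(s-3)\,\zeta_q(s-1)\zeta_q(s-3)\zeta_q(2s-3)\,\frac{q^{(3-s)(i+1)}}{1-q^{-1}}\\
&+Z_{\bfG}(s-2)\,\zeta_q(s-2)\zeta_q(2s-3)\,\frac{q^{(6-3s)(i+1)-1}}{(1-q^{-1})(1-q^{-2})}.
\end{align*}
\end{theorem}

The table shows the non-zero members of $\bfQ$ and $\bfG$ for three nilpotent Lie algebras. Here $D=x_1y_2-x_2y_1$.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
non-zero brackets&$\bfQ$&$\bfG$\\\hline
none&--&--\\
$[e_1,e_2]=e_3$&$\xi_3^2,\ \xi_3\xi_4$&--\\
$[e_1,e_2]=e_3,\ [e_1,e_3]=e_4$&$\xi_3^2-\xi_2\xi_4,\ \xi_3\xi_4,\ \xi_4^2$&$x_1D^3,\ y_1D^3$\\\hline
\end{tabular}
\end{center}

By Theorem~\ref{thm:four}, the sequence $(\zeta_{\pi^iL}(s))_{i\geq0}$ satisfies the linear recurrence with characteristic polynomial $(X-1)(X-q^{3-s})(X-q^{6-3s})$, whatever the $4$-dimensional Lie algebra $L$. The last row of the table shows that all three factors are needed. In every higher dimension such a recurrence fails to exist.

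\begin{theorem}\label{thm:five}
Let $d\geq5$. Suppose that $a_0,\dots,a_R$ and $b$ are formal Laurent series in $q^{-s}$, with complex coefficients, such that
$$a_0\,\zeta_L(s)+a_1\,\zeta_{\pi L}(s)+\dots+a_R\,\zeta_{\pi^RL}(s)=b$$
for all nilpotent $\lri$-Lie algebras $L$ of dimension $d$. Then $a_0=\dots=a_R=0$.
\end{theorem}

Thus, for $d$-dimensional Lie algebras, a formula $\zeta_{\pi^iL}(s)=\sum_jA_j(L;s)\,\rho_j(s)^i$ with finitely many ratios $\rho_j$ independent of $L$ exists if and only if $d\leq4$. (For $d\leq2$ every sublattice is a subalgebra.)

\medskip\noindent
Some comments on these results are in order.

\smallskip\noindent
1. No assumption is made on the characteristic of $\lri$ or of $\Fq$. Theorem~\ref{thm:four} uses only the identity $[x,x]=0$, and not the Jacobi identity.

\smallskip\noindent
2. Theorem~\ref{thm:all} holds equally for zeta functions counting ideals or submodules; see the remark in Section~\ref{sec:all}. The case of ideals was raised, for dimension $3$, in \cite[Section 1, Remark 5]{KV}.

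\smallskip\noindent
3. The starting point of our proofs is random generation, as studied by Hall \cite{Hall} and Mann \cite{Mann}. Identity \eqref{mann} below is the analogue for algebras of an identity of Mann, and du Sautoy \cite{duS} already applied Mann's work in dimension $3$. What we add is an interpolation argument that removes the generation probabilities in any dimension.

\smallskip\noindent
4. Evaluating the integrals is a separate problem. We do so by hand for $\pi^i\mathfrak{gl}_2(\lri)$, for all $i\geq0$ and all odd $q$. We have not evaluated them for any semisimple Lie algebra of dimension greater than $3$.

\begin{orgnot}
Section~\ref{sec:prelim} contains two lemmas on Igusa integrals. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} is devoted to examples.

We write $v$ for the valuation on $\lri$, $|a|=q^{-v(a)}$, and $\|\cdot\|$ for the maximum norm. Haar measures have total mass $1$. \emph{Random} means Haar distributed, and $\E$ denotes expectation. Throughout, $t=q^{-s}$. Our identities are identities of power series in $t$, convergent for large $\mathrm{Re}(s)$. The subalgebra generated by $\bfx$ is $\langle\bfx\rangle$. We identify $\pi^iL$ with the module $L$ equipped with $\pi^i$ times the original product.
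\end{orgnot}

\section{Preliminaries on Igusa integrals}\label{sec:prelim}

Put
$$I_n(s)=\int_{\lri^n}\|\bfx\|^s\tud\mu=\frac{1-q^{-n}}{1-q^{-n-s}}.$$
If $\bfF$ consists of forms of degree $m$ in $n$ variables, and $\xi$ is a random primitive vector in $\lri^n$, then
\begin{equation}\label{hom}
Z_{\bfF}(s)=I_n(ms)\,\E\|\bfF(\xi)\|^s.
\end{equation}
The first lemma is a standard form of the Iwasawa decomposition.

\begin{lemma}\label{lem:tri}
Let $l\leq\min\{m,n\}$. A random $m$-tuple of vectors in $\lri^n$ has the same distribution as $(gy_1,\dots,gy_m)$, where
$$y_j=\alpha_{1j}e_1+\dots+\alpha_{j-1,j}e_{j-1}+\pi^{\kappa_j}e_j\qquad(j\leq l).$$
Here $g\in\GL_n(\lri)$, the $\alpha_{ij}\in\lri$ and the $y_j\in\lri^n$ for $j>l$ are random, the integers $\kappa_j\geq0$ satisfy $\E\,q^{-s\kappa_j}=I_{n-j+1}(s)$, and all these data are independent.
\end{lemma}

\begin{proof}
For $j=1,\dots,l$ in turn, apply to all the vectors a matrix in $\GL_{n-j+1}(\lri)$, acting on the last $n-j+1$ coordinates, which moves that part of the $j$th vector to $\pi^{\kappa_j}e_j$. Choose this matrix to depend only on that part. It fixes the earlier vectors and the first $j-1$ coordinates of the $j$th, and the later vectors remain random and independent. So the original tuple $\bfx$ satisfies $h\bfx=(y_1,\dots,y_m)$ for some $h=h(\bfx)\in\GL_n(\lri)$, with the $y_j$ distributed as stated. If $g'\in\GL_n(\lri)$ is random and independent of $\bfx$, then $g'\bfx$ is distributed like $\bfx$, and $g=g'h^{-1}$ is random and independent of the $y_j$.
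\end{proof}

\begin{lemma}\label{lem:index}
For $\bfx\in L^k$ we have $\|\bfF_k(\bfx)\|=|L:\langle\bfx\rangle|^{-1}$, read as $0$ if the index is infinite. Furthermore, $Z_{f_k}(s)=Z_k(L;s)\prod_{j=1}^dI_j(s)$.
\end{lemma}

\begin{proof}
We may assume that $H=\langle\bfx\rangle$ is non-zero. The images of $W_1,W_2,\dots$ span an ascending chain of non-zero subspaces of $H/\pi H$. If two consecutive terms agree, they form a subalgebra containing the generators, and so equal $H/\pi H$. As $\dim H/\pi H\leq d$, Nakayama's lemma shows that $W_d$ spans $H$. The first claim follows.

For fixed $\bfx$, the Smith normal form of $W(\bfx)$ gives
$$\int|\det(A\,W(\bfx))|^s\tud A=\|\bfF_k(\bfx)\|^s\int_{\Mat_d(\lri)}|\det B|^s\tud B.$$
The last integral is $\prod_{j=1}^dI_j(s)$, by Lemma~\ref{lem:tri}.
\end{proof}

Thus $Z_k(L;s)=\E\,|L:\langle\bfx\rangle|^{-s}$, which does not depend on the basis. We put $Z_0(L;s)=0$, in accordance with this formula.

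\section{Proofs of the main results}\label{sec:proofs}

\subsection{Arbitrary algebras}\label{sec:all}

Let $H\leq L$ have finite index. Let $g_j(H)$ be the number of $j$-dimensional subspaces of $H/\pi H$ that generate it as an algebra, and define
$$P_H(X)=\sum_{j=0}^dg_j(H)\,X^{d-j}\prod_{l=0}^{j-1}(1-q^lX).$$
This polynomial has degree at most $d$, and $P_H(0)=g_d(H)=1$.

\begin{lemma}\label{lem:prob}
For every integer $k\geq0$, the probability that $k$ random elements of $H$ generate $H$ is $P_H(q^{-k})$. Moreover,
\begin{align}
\sum_{H\leq L}|L:H|^{-s}P_H(q^{-k})&=Z_k(L;s-k),\label{Zk}\\
\sum_{H\leq L}|L:H|^{-s}P_H(t)&=1.\label{mann}
\end{align}
\end{lemma}

\begin{proof}
By Nakayama's lemma, elements generate $H$ if and only if their images generate $H/\pi H$. The probability that $k$ random vectors of $\Fq^d$ span a given subspace of dimension $j$ is $q^{-k(d-j)}\prod_{l<j}(1-q^{l-k})$. This proves the first claim. Hence $\{\bfx\in L^k\mid\langle\bfx\rangle=H\}$ has measure $|L:H|^{-k}P_H(q^{-k})$, and \eqref{Zk} follows from Lemma~\ref{lem:index}.

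Only finitely many polynomials occur as $P_H$. By comparison with $\zeta_{\lri^d}(s)$, the left side of \eqref{mann} is therefore holomorphic in $t$ for $|t|<q^{1-d}$. At $t=q^{-k}$, with $k\geq d$, its value is the probability that $k$ random elements generate a subalgebra of finite index. This probability is $1$, because almost surely their span has rank $d$. The points $q^{-k}$ accumulate at $0$, so \eqref{mann} holds identically.
\end{proof}

\begin{lemma}\label{lem:int}
Every polynomial $P$ of degree at most $n$ satisfies
$$P(0)=\zeta_{\lri^n}(s)\,P(t)-\sum_{k=0}^{n-1}c_{n,k}(s)\,P(q^{-k}).$$
\end{lemma}

\begin{proof}
Use Lagrange interpolation at the $n+1$ nodes $t,1,q^{-1},\dots,q^{1-n}$, and evaluate at $0$. The coefficients of $P(t)$ and of $P(q^{-k})$ are
$$\prod_{j=0}^{n-1}\frac{q^{-j}}{q^{-j}-t}=\zeta_{\lri^n}(s)\quad\text{and}\quad\frac{t}{t-q^{-k}}\prod_{j\neq k}\frac{q^{-j}}{q^{-j}-q^{-k}}=-c_{n,k}(s).\qedhere$$
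\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Lemma~\ref{lem:int} with $n=d$ to $P_H$, multiply by $|L:H|^{-s}$, and sum over $H$. Since $P_H(0)=1$, the left side becomes $\zeta_L(s)$. The right side is evaluated by \eqref{mann} and \eqref{Zk}. The last assertion of the theorem is part of Lemma~\ref{lem:index}.
\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:index} and~\ref{lem:prob} apply unchanged to a module with any finite family of multilinear operations of positive arity, with words formed from these operations. So Theorem~\ref{thm:all} holds in that generality. Taking the unary operations $x\mapsto e_jx$ and $x\mapsto xe_j$, we obtain a formula for the ideal zeta function of $L$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $H$ be a subalgebra of finite index in $\pi L$. Products of $n$ elements of $H$ lie in $\pi^nL$, and hence in $\pi H$ for large $n$. So $\bar H=H/\pi H$ is nilpotent. Write $\bar H^{(n)}$ for the span of the products of at least $n$ elements. If a subalgebra $B$ satisfies $B+\bar H^{(2)}=\bar H$, then $\bar H^{(n)}\subseteq B+\bar H^{(n+1)}$ for all $n$, whence $B=\bar H$. Thus a subset generates $\bar H$ if and only if it spans $\bar H/\bar H^{(2)}$. With $r(H)=\dim\bar H/\bar H^{(2)}$, Lemma~\ref{lem:prob} gives
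$$P_H(X)=\prod_{j=0}^{r(H)-1}(1-q^jX).$$

We have $r(H)=d$ precisely when $H\cdot H\subseteq\pi H$, that is, when $\pi^{-1}H$ is a subalgebra of $L$. Hence the sum of $|\pi L:H|^{-s}$ over these $H$ is $\zeta_L(s)$. For each of them $P_H(t)=\zeta_{\lri^d}(s)^{-1}$, and $P_H(q^{-k})=0$ for $k<d$.

For all other $H$ the degree of $P_H$ is at most $d-1$. Apply Lemma~\ref{lem:int} with $n=d-1$ to these $P_H$ and sum with weights $|\pi L:H|^{-s}$. By \eqref{Zk} and \eqref{mann} for $\pi L$,
$$\zeta_{\pi L}(s)-\zeta_L(s)=\zeta_{\lri^{d-1}}(s)\Bigl(1-\frac{\zeta_L(s)}{\zeta_{\lri^d}(s)}\Bigr)-\sum_{k=1}^{d-2}c_{d-1,k}(s)Z_k(\pi L;s-k).$$
Since $\zeta_{\lri^{d-1}}(s)/\zeta_{\lri^d}(s)=1-q^{d-1}t$, this is the assertion.
\end{proof}

\subsection{Dimension $4$}

Let $L$ have dimension $4$, with product satisfying $[x,x]=0$. Then $Z_1(L;s)=0$.

\begin{lemma}\label{lem:two}
We have $Z_2(\pi^iL;s)=q^{-3is}Z_{\bfG}(s)$.
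\end{lemma}

\begin{proof}
Suppose that $H=\langle x,y\rangle$ has finite index, and put $z=[x,y]$. Neither the span of $x,y$ nor the span of $x,y,z$ is a subalgebra of $H/\pi H$, since both are proper subspaces containing the generators. Hence $x,y,z$, together with one of $[x,z]$ and $[y,z]$, form a basis of $H$. So $\|\bfG(x,y)\|=|L:H|^{-1}$. If the index is infinite, then $\bfG(x,y)=0$. Finally, passing to $\pi^iL$ multiplies $\bfG$ by $\pi^{3i}$.
\end{proof}

\begin{lemma}\label{lem:three}
For real $\sigma>0$,
$$\lim_{i\to\infty}q^{i\sigma}Z_3(\pi^iL;\sigma)=I_3(2\sigma)\,I_2(\sigma)\,Z_{\bfQ}(\sigma).$$
\end{lemma}

\begin{proof}
On passing to $\pi^iL$, a minor in $\bfF_3$ that involves $n$ brackets in total is multiplied by $\pi^{in}$. There are no non-zero minors with $n=0$. Those with $n=1$ are, up to sign, the components of
$$\Delta=\bigl(\det(x,y,z,[y,z]),\ \det(x,y,z,[z,x]),\ \det(x,y,z,[x,y])\bigr).$$
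So the limit equals $Y=\E\|\Delta\|^\sigma$.

The group $\SL_3(\lri)$ is transitive on primitive vectors. Hence there is a constant $\omega>0$ such that $\E|(gw)_3|^\sigma=\omega\|w\|^\sigma$ for every $w\in\lri^3$ and random $g\in\SL_3(\lri)$. Changing the triple $(x,y,z)$ by an element of $\SL_3(\lri)$ preserves the measure and transforms $\Delta$ by the inverse transpose. Therefore
$$\omega Y=\E\,|\det(x,y,z,[x,y])|^\sigma.$$
By Lemma~\ref{lem:tri}, this determinant is distributed like
$$\pi^{2\kappa_1+2\kappa_2+\kappa_3}\det(u_1,u_2,u_3,[u_1,u_2]),$$
where $u_1,\dots,u_4$ is a random basis of $L$. Let $\xi$ be the last member of the dual basis; it is a random primitive element of $L^*$. Then $|\det(u_1,u_2,u_3,[u_1,u_2])|=|\xi([u_1,u_2])|$.

The members of $\bfQ(\xi)$ are the coefficients of the alternating trilinear form
$$(a,b,c)\mapsto\xi(a)\xi([b,c])+\xi(b)\xi([c,a])+\xi(c)\xi([a,b]).$$
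Computing them in the basis $(u_j)$, we find
$$\|\bfQ(\xi)\|=\bigl\|\bigl(\xi([u_2,u_3]),\ \xi([u_3,u_1]),\ \xi([u_1,u_2])\bigr)\bigr\|.$$
Averaging over $\SL_3(\lri)$, now acting on $(u_1,u_2,u_3)$, gives $\E|\xi([u_1,u_2])|^\sigma=\omega\,\E\|\bfQ(\xi)\|^\sigma$. Thus $Y=I_4(2\sigma)I_3(2\sigma)I_2(\sigma)\,\E\|\bfQ(\xi)\|^\sigma$, and \eqref{hom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
It suffices to treat real $s>3$. Put $\theta_i=\zeta_{\pi^iL}(s)-\zeta_{\lri^4}(s)$. Since $(1-q^3t)\zeta_{\lri^4}(s)=\zeta_{\lri^3}(s)$, Theorem~\ref{thm:step} and Lemma~\ref{lem:two} give
$$\theta_{i+1}-q^3t\,\theta_i=-c_{3,2}(s)\,(q^2t)^{3(i+1)}Z_{\bfG}(s-2).$$
Hence $\theta_i=-A\,(q^3t)^i+B\,(q^2t)^{3i}$, where $A$ does not depend on $i$ and
$$B=\frac{q^3t^2c_{3,2}(s)Z_{\bfG}(s-2)}{1-q^3t^2}=\frac{q^5t^3\,Z_{\bfG}(s-2)}{(1-q^{-1})(1-q^{-2})(1-q^2t)(1-q^3t^2)}.$$
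As $q^3t^2<1$, we have $A=-\lim_i(q^3t)^{-i}\theta_i$. On the other hand, by Theorem~\ref{thm:all},
$$-(q^3t)^{-i}\theta_i=c_{4,3}(s)\,(q^3t)^{-i}Z_3(\pi^iL;s-3)+c_{4,2}(s)\,(q^3t^2)^iZ_{\bfG}(s-2).$$
Lemma~\ref{lem:three} now yields
\begin{align*}
A&=c_{4,3}(s)\,I_3(2s-6)\,I_2(s-3)\,Z_{\bfQ}(s-3)\\
&=\frac{q^3t\,Z_{\bfQ}(s-3)}{(1-q^{-1})(1-qt)(1-q^3t)(1-q^3t^2)}.\qedhere
\end{align*}
\end{proof}

\subsection{Dimensions greater than $4$}

Let $d\geq5$ and $k=d-2$. For $\nu\in\lri$, let $M_\nu$ be the nilpotent Lie algebra with basis $x_1,\dots,x_k,y,z$ whose non-zero brackets are determined by
$$[x_1,x_2]=y,\qquad[x_1,y]=z,\qquad[x_2,x_3]=\nu z.$$
Its quotient by $N=\lri y+\lri z$ is abelian of rank $k$. So $Z_j(\pi^iM_\nu;s)=0$ for $j<k$, and only one integral survives in Theorem~\ref{thm:step}. Write $T=q^{k-s}$, and let $\ord$ denote the order of a Laurent series in $T$.

\begin{lemma}\label{lem:wall}
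Fix an integer $c\geq0$. There are power series $C,D_0,D_1,\dots$ in $T$ such that, for all $i\geq0$,
$$Z_k(\pi^iM_{\pi^c};s-k)-Z_k(\pi^iM_0;s-k)=T^{2i}(C+D_i),\qquad\ord D_i=\max\{i,c\}.$$
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_k$ be random elements of $\pi^iM_\nu$. Changing them by a matrix in $\GL_k(\lri)$ does not change the subalgebra $H$ they generate. Apply Lemma~\ref{lem:tri}, with $l=n=k$, to the $d$ columns of their coordinate matrix. We may then assume that
$$g_j=\pi^{\kappa_j}x_j+\sum_{m>j}\alpha_{jm}x_m+\eta_jy+\eta_j'z,$$
with independent $\kappa_j$ as in that lemma and independent random $\alpha_{jm},\eta_j,\eta_j'\in\lri$. In $\pi^iM_\nu$ we have
\begin{align*}
[g_1,g_2]&\equiv\pi^{i+\kappa_1+\kappa_2}y\pmod{\lri z},&[g_2,g_3]&=\pi^{i+\kappa_2+\kappa_3}\nu z,\\
[g_1,g_3]&=\pi^i(\pi^{\kappa_1}\eta_3+\pi^{\kappa_3}\alpha_{12}\nu)z,&[g_1,g_j]&=\pi^{i+\kappa_1}\eta_jz\quad(j\geq4),
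\end{align*}
and $[g_1,[g_1,g_2]]=\pi^{2i+2\kappa_1+\kappa_2}z$. Up to sign, these are the only iterated brackets that can be non-zero, and they span $H\cap N$. Put $\kappa=\kappa_1+\kappa_2+\sum_{j=1}^k\kappa_j$, $\rho=2\kappa_1+\kappa_2$ and
$$w_\nu=\min\bigl\{v(\nu)+\kappa_2+\kappa_3,\ v(\pi^{\kappa_1}\eta_3+\pi^{\kappa_3}\alpha_{12}\nu),\ \kappa_1+v(\eta_j)\ (j\geq4)\bigr\}.$$
The index of $H$ is then $q^{2i+\kappa+\min\{i+\rho,w_\nu\}}$. Write $w=w_{\pi^c}$. Since $T^{\min\{a,b\}}=T^a+T^b-T^{\max\{a,b\}}$, the first identity of the lemma holds with
$$C=\E\bigl(T^\kappa(T^{w}-T^{w_0})\bigr),\qquad D_i=\E\Bigl(T^\kappa\bigl(T^{\max\{i+\rho,w_0\}}-T^{\max\{i+\rho,w\}}\bigr)\Bigr).$$

Let $n=\max\{i,c\}$. Only the event $w\neq w_0$ contributes to $D_i$. As $\min\{w,c\}=\min\{w_0,c\}$, both $w$ and $w_0$ are at least $c$ on this event. Hence $\ord D_i\geq n$, and only $\kappa=0$ contributes to the coefficient of $T^n$. If $\kappa=0$, then $\rho=0$ and $w\leq c$. So $w\neq w_0$ means that $w=c<w_0$, and the integrand is then $T^{\max\{i,w_0\}}-T^n$. The coefficient of $T^n$ in $D_i$ is therefore minus the probability that $\kappa=0$ and $w_0>n$. This event says that all $\kappa_j$ vanish and that $\pi^{n+1}$ divides $\eta_3,\dots,\eta_k$, so it has positive probability.
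\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Suppose that some $a_j$ is non-zero, and define the non-zero polynomial
$$\sum_jb_jX^j=(X-1)\sum_ja_jT^{2j}X^j.$$
Let $m$ be the least index at which $\ord b_j$ is minimal. We use Lemma~\ref{lem:wall} with $c=m+1$.

Put $\theta_i=\zeta_{\pi^iM_{\pi^c}}(s)-\zeta_{\pi^iM_0}(s)$. The hypothesis, applied to $\pi^iM_{\pi^c}$ and $\pi^iM_0$, gives $\sum_ja_j\theta_{i+j}=0$ for all $i\geq0$. By Theorem~\ref{thm:step},
$$\theta_i-q^{d-1}t\,\theta_{i-1}=-c_{d-1,k}(s)\,T^{2i}(C+D_i)\qquad(i\geq1).$$
Hence $\sum_ja_jT^{2j}(C+D_{i+j})=0$ for all $i\geq1$. Subtracting the case $i=1$ from the case $i=2$, we obtain
$$\sum_jb_jD_{j+1}=0.$$
The $j$th term has order $\ord b_j+1+\max\{j,m\}$. By the choice of $m$, this is strictly smaller for $j=m$ than for any other $j$. So the sum cannot vanish, a contradiction.
\end{proof}

\section{Explicit computations}\label{sec:examples}

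\subsection{Lie algebras of dimension $3$}\label{sec:three}

Here $Z_1=0$ and, as in Lemma~\ref{lem:two}, the index of $\langle x,y\rangle$ is $|\det(x,y,[x,y])|^{-1}$. The ternary form of \cite{KV} is
$$f(\xi)=\xi_1\,\xi([e_2,e_3])+\xi_2\,\xi([e_3,e_1])+\xi_3\,\xi([e_1,e_2]).$$
If $u_1,u_2,u_3$ is a basis and $\xi$ is the last member of the dual basis, then $|\det(u_1,u_2,[u_1,u_2])|=|f(\xi)|$. So Lemma~\ref{lem:tri} and \eqref{hom} give $Z_2(L;s)=I_2(2s)Z_f(s)$. Since
$$c_{3,2}(s)\,I_2(2s-4)=\frac{q^2t}{(1-q^{-1})(1-q^2t)(1-q^2t^2)},$$
Theorem~\ref{thm:all} becomes \eqref{KV}, now over any $\lri$.

\subsection{The Lie algebras $\lri\ltimes\lri^3$}

Let $L=\lri e\oplus\lri^3$, where $\lri^3$ is abelian and $[e,w]=Aw$ for some $A\in\Mat_3(\lri)$. Up to sign, the non-zero members of $\bfQ$ are among the $2\times2$ minors of the matrix with rows $\xi'$ and $\xi'A$, where $\xi'$ is the restriction of $\xi$ to $\lri^3$. Consider the ternary cubic form $g(w)=\det(w,Aw,A^2w)$. For $x=ae+x'$ and $y=be+y'$ we find
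$$\bfG(x,y)=g(ay'-bx')\cdot(a,b),\qquad\text{so that}\qquad Z_{\bfG}(s)=I_2(4s)\,Z_g(s).$$

For example, for the algebra in the second row of the table we have $g=0$ and
$$Z_{\bfQ}(s-3)=\frac{(1-q^{-1})(1-qt)}{(1-q^2t)(1-q^4t^2)}.$$
Theorem~\ref{thm:four} returns the known formula (cf.\ \cite{duSW})
$$\zeta_L(s)=\zeta_{\lri^3}(s)\,\zeta_q(2s-3)\,\zeta_q(2s-4)\,\zeta_q(3s-4)^{-1}.$$

\subsection{The Lie algebra $\mathfrak{gl}_2(\lri)$}

\begin{proposition}
For odd $q$ and all $i\geq0$,
\begin{multline*}
\zeta_{\pi^i\mathfrak{gl}_2(\lri)}(s)=\zeta_{\lri^4}(s)-\frac{(q^3t)^i\,t\,\bigl(q^3+q^2-1-2q^2t+(q+q^2-q^4)t^2\bigr)}{(1-t)(1-qt)^2(1-q^3t)(1-q^2t^2)(1-q^3t^2)}\\
+\frac{(q^2t)^{3i}\,(q^5-q^3)\,t^3\,V(t)}{(1-t)(1-q^2t)(1-q^2t^2)^2(1-q^3t^2)(1-q^3t^3)(1-q^7t^6)},
\end{multline*}
where
\begin{multline*}
V(t)=1+(q-1)t+(q^2-3q)t^2+(2q^3-3q^2+2q)(t^3+qt^4)\\+(q^3-3q^4)t^5+(q^4-q^5)t^6+q^5t^7.
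\end{multline*}
\end{proposition}

For $i=0$ and almost all residue characteristics, this zeta function was first determined by Rossmann \cite[Section 9]{Rossmann}.

\begin{proof}
We have $\mathfrak{gl}_2(\lri)=\mathfrak{sl}_2(\lri)\oplus\lri$. Write $\xi=(\xi',\tau)$ accordingly. Then $\|\bfQ(\xi)\|=\|(f(\xi'),\tau\xi')\|$, where $f=\xi_3^2+4\xi_1\xi_2$. Modulo $\pi$, there are $q^2-1$ non-zero solutions with $\tau=0$, near which the ideal is $(f,\tau)$. There are $q-1$ with $\xi'=0$, near which it is $(\xi_1,\xi_2,\xi_3)$. By Hensel's lemma and homogeneity,
$$Z_{\bfQ}(\sigma)=\frac{q^4-q^2-q+1+(q^2-1)q^{-\sigma}I_2(\sigma)+(q-1)q^{-\sigma}I_3(\sigma)}{q^4(1-q^{-4-2\sigma})}.$$
With $\sigma=s-3$, this gives the first fraction.

For $\bfG$, put $\sigma=s-2$, $r=q^{-1}$ and $u=q^{-1-\sigma}=qt$. The form $(x,y)=2\tr(xy)$ on $\mathfrak{sl}_2(\lri)$ is unimodular, and $[x,[x,y]]=(x,x)y-(x,y)x$. By Lemma~\ref{lem:tri} we may take the central components of the two generators to be $\pi^{\kappa_1}$ and $0$. This gives $Z_{\bfG}(\sigma)=I_2(\sigma)J$, where
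$$J=\int_{\mathfrak{sl}_2(\lri)^2}\bigl|(x,y)^2-(x,x)(y,y)\bigr|^\sigma\,\bigl\|\bigl((x,y),(y,y)\bigr)\bigr\|^\sigma\tud\mu.$$
Rescale the form by a unit so that it is the orthogonal sum of a hyperbolic plane and $\langle1\rangle$. Write $y=\pi^ny_0$ with $y_0$ primitive, and put $\delta=(y_0,y_0)$. There is a basis $y_0,e,e'$ with $(e,e)=0$, $(y_0,e)=(e',e')=1$, and $e'$ orthogonal to $y_0$ and $e$. For $x=cy_0+me+we'$ the integrand is
$$q^{-3n\sigma}\,|m^2-\delta w^2|^\sigma\,\|(m+c\delta,\pi^n\delta)\|^\sigma.$$
Haar measure on the primitive vectors $y_0$ pushes forward to a measure in $\delta$ with density $1-r^2$ on $\pi\lri$, $1+r$ on the square units, and $1-r$ on the other units. Integrating over $c$ and summing over $n$, we get
$$J=\frac{1-ru^3}{(1-u^3)(1-u^4)}\,J_1+\frac{1}{1-u^3}\,J_2.$$
Here $J_1$ is the integral of $|\delta|^\sigma|m^2-\delta w^2|^\sigma$ over $v(m)\geq v(\delta)$, and $J_2$ is the integral of $|m|^\sigma|m^2-\delta w^2|^\sigma$ over $v(m)<v(\delta)$.

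For a unit $\delta$, the integral over $(m,w)$ is $I_1(\sigma)^2$ if $\delta$ is a square and $I_2(2\sigma)$ otherwise. In the rest of $J_1$, substitute $m=\delta m'$ and use homogeneity in $(m',w)$. In $J_2$, substitute $\delta=m\delta'$. Both then reduce to geometric series, by means of
$$\int_\lri|a|^{2\sigma+1}|a-\gamma|^\sigma\tud a=\frac{1-r}{1-qu^3}+(qu^3)^{v(\gamma)}\Bigl(\frac{(1-r)(1+u+u^2)}{1-u^2}-r-\frac{1-r}{1-qu^3}\Bigr)$$
for $\gamma\in\lri$. The outcome is
\begin{align*}
J_1&=\frac{(1-r^2)(1-r)^2(1+u+u^2+u^3)(1-u^5)}{(1-u^2)^2(1-qu^6)},\\
J_2&=\frac{(1-r^2)(1-r)}{1-qu^6}\Bigl(r(1+u^3)+\frac{(1-r)^2u^3}{(1-u)(1-u^2)}\Bigr).
\end{align*}
Therefore
$$Z_{\bfG}(s-2)=\frac{(1-r)(1-r^2)^2\,V(t)}{(1-t)(1-q^2t^2)^2(1-q^3t^3)(1-q^7t^6)},$$
and Theorem~\ref{thm:four} gives the second fraction.
\end{proof}

\end{document}
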